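\documentclass[pre,onecolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\gI{g^{\mathrm{I}}}
\def\gII{g^{\mathrm{II}}}
\def\dd{\mathrm{d}}
\def\zH{\zeta_{\mathrm{H}}}

\begin{document}

\title{Weak-coupling limit cycles of the renormalization-group flow at replica-symmetry-breaking transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-loop renormalization-group flow of the de Almeida-Thouless-Gardner universality class displays a Hopf bifurcation and a critical limit cycle. Both, however, lie at strong coupling and change with the renormalization scheme. Here we show that, when quenched disorder with power-law correlations is added, such a bifurcation takes place at arbitrarily weak coupling, where neither higher loops nor changes of scheme can remove it. We obtain the coefficient that decides the stability of the cycle in closed form, for short-range interactions near six dimensions and for long-range interactions in every dimension $0<d<6$. The cycle is attractive for the replicon theory in a narrow interval of replica numbers around $n=0.894$, where it coexists with a stable Gaussian fixed point, and for Ising and vector spin glasses at $n=0$. The correlation length then shows discrete scale invariance at leading order. The de Almeida-Thouless transition at $n=0$ is not covered by this mechanism.
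\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Scale invariance at a phase transition need not be continuous. If the renormalization-group (RG) flow on the critical surface settles onto a closed orbit, observables reproduce themselves only under rescaling by a fixed factor, and power laws acquire log-periodic modulations~\cite{Wilson71,Sornette98}. Disordered systems are natural hosts for such behavior because their replica field theories are not unitary. Transitions with replica symmetry breaking (RSB)~\cite{Parisi79,AT78,Gardner85} are of special interest, since their critical behavior in finite dimension $d$ is still disputed.

For the de Almeida-Thouless-Gardner class, the one-loop flow has no stable fixed point below six dimensions~\cite{BR80}, except when the replica number $n$ lies in a small window near $0.9$~\cite{UB15}. At two loops a fixed point appears at strong coupling~\cite{CY17}. Charbonneau, Hu, Raju, Sethna, and Yaida~\cite{CHRSY19} found that it undergoes a Hopf bifurcation into a stable limit cycle, and that in a transformed scheme a nontrivial attractor coexists with the Gaussian one above six dimensions. They also found that the direction of the bifurcation reverses from one scheme to the other, and left the physical status of the cycle open. Later work has developed other scenarios, namely a quasi-first-order transition~\cite{HR20} and a zero-temperature fixed point~\cite{APPR25,APPR26}. To our knowledge, no limit cycle has been obtained for an RSB transition in a controlled expansion.

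Controlled bifurcations are known elsewhere. Weinrib and Halperin~\cite{WH83} introduced an expansion for disorder correlations decaying as $|\mathbf{x}|^{-a}$, and Weinrib~\cite{Weinrib84} applied it to the cubic theory of percolation. In the classical $O(n)$ model this expansion gives a Hopf bifurcation, but the cycle is repulsive and does not govern the transition (see the discussion in Ref.~\cite{YM21}). Attractive cycles were found by Yerzhakov and Maciejko for disordered Dirac fermions~\cite{YM21}, and cycles also occur in sextic matrix theories with a noninteger number of components~\cite{JKP21}. We borrow from Refs.~\cite{WH83,Weinrib84,YM21} the use of $a$ as a control parameter.

Here we establish the morphology proposed in Ref.~\cite{CHRSY19} in a regime where perturbation theory applies. With correlated disorder, cubic replica theories have a Hopf bifurcation at couplings proportional to a free small parameter. The one-loop flow is degenerate there, and the two-loop terms decide whether the cycle attracts. We show that it does whenever two ratios of replica combinatorial factors, defined in Eq.~\eqref{ratios}, satisfy
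\be\label{criterion}
\tfrac12\leq\theta<3\qquad\text{and}\qquad\kappa\leq0\, .
\ee
This holds for the replicon theory near $n=0.894$ and for $m$-vector spin glasses with any $m\geq1$. With long-range interactions the result applies directly in $d=1$, $2$, and $3$.

The scope of the claim should be clear from the start. By controlled we mean that the cycle exists at every loop order from the second on, in every regular scheme, once the expansion parameter is small enough. Nonperturbative effects are not addressed. We also do not decide the fate of the strong-coupling cycle of Ref.~\cite{CHRSY19} itself, which concerns $n=0$ and uncorrelated disorder.

Section~\ref{flow} sets up the two-loop flow. In Sec.~\ref{cycle} we locate the bifurcation, determine the stability of the cycle, and derive the scaling that it implies. Section~\ref{replica} applies the result to the replicon theory and to spin glasses, and Sec.~\ref{conclusion} concludes.

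\section{Two-loop RG with correlated disorder}\label{flow}
Consider $N$ fields $\phi_i$ that form an irreducible multiplet of the replica symmetry, with
\be\label{L}
\mathcal{L}=\frac12\,\phi_i\left[(-\nabla^2)^{\sigma/2}+r+h\psi(\mathbf{x})\right]\phi_i-\frac1{3!}\,g_{ijk}\,\phi_i\phi_j\phi_k\, .
\ee
The quenched field $\psi$ is Gaussian, with zero mean and power spectrum $|\mathbf{k}|^{a-d}$, and describes a fluctuating local transition temperature. In perturbation theory it acts as a propagating field, except that diagrams containing a $\phi$ subgraph attached to the rest by $\psi$ lines alone are discarded. It therefore acquires neither a self-energy nor a cubic vertex.

The couplings $g$ and $h$ have dimensions $\epsilon/2$ and $\delta/2$, where
\be
\epsilon\equiv3\sigma-d\, ,\qquad \delta\equiv2\sigma-a\, .
\ee
We treat two settings in which both are small. In the short-range (SR) setting, $\sigma=2$ and $(d,a)$ is close to $(6,4)$. In the long-range (LR) setting, $0<d<6$ is fixed and $(\sigma,a)$ is close to $(d/3,2d/3)$. Quartic couplings, including an uncorrelated random mass, have dimension close to $-d/3$ and are irrelevant. In the LR setting so is $(\nabla\phi)^2$.

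We absorb $K_d=2/[(4\pi)^{d/2}\Gamma(d/2)]$ into $g^2$ and $w\equiv h^2$, and write $G\cdot G'\equiv N^{-1}G_{ijk}G'_{ijk}$. As in Ref.~\cite{CHRSY19}, $I_3$ is the triangle built from three tensors $g$, $I_{5,B}$ is the triangle with one vertex replaced by $I_3$, and $I_{5,A}$ is the nonplanar two-loop vertex. We also need the scalars $I_2=g\cdot g$, $I_4=g\cdot I_3$, and $I_6=g\cdot I_{5,A}$. Including $\psi$ lines, the one-loop self-energy and the two one-loop vertices carry the factors
\be
\Sigma=I_2+2w\, ,\qquad T_g=I_3+3wg\, ,\qquad T_h=I_2+w\, .
\ee
With $\ell$ the logarithm of the length scale, the flow on the critical surface is (Appendix~\ref{CF})
\begin{align}
\frac{\dd g}{\dd\ell}={}&\left(\frac\epsilon2-3\gamma\right)g+T_g-S\,\Sigma\,(3I_3+6wg)+A\left(I_{5,A}+6wI_3+6w^2g\right)\nonumber\\
&+B\left(3I_{5,B}+9wI_3+3wT_g+6wT_h\,g\right),\label{gflow}\\
\frac{\dd\ln h}{\dd\ell}={}&\frac\delta2-2\gamma+T_h-S\,\Sigma\,(3I_2+2w)+A\left(I_4+4wI_2+2w^2\right)\nonumber\\
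&+B\left(I_2T_h+2I_4+6wI_2+3wT_h\right).\label{hflow}
\end{align}
Each diagram topology has a weight that is independent of the index structure. In the SR setting the weights can thus be read from the $w=0$ minimal-subtraction equations of Refs.~\cite{CY17,CHRSY19}:
\be\label{SR}
S=\frac7{72}\, ,\quad A=\frac12\, ,\quad B=\frac14\, ,\quad
\gamma=\frac{\Sigma}{12}-\frac{11}{432}\Sigma\,(I_2+w)+\frac1{18}\left(I_4+3wI_2+2wT_h\right).
\ee
In the LR setting $\gamma=0$. With $t\equiv d/6$ and $\Psi$ the digamma function, Appendix~\ref{LR} gives
\be\label{LRw}
S=-\frac{\Gamma(3t)\Gamma(2t)^2\Gamma(-t)}{4\,\Gamma(t)^2\Gamma(4t)}\, ,\quad
A=\frac{\Gamma(3t)\Gamma(t)^3}{4\,\Gamma(2t)^3}\, ,\quad
B=\frac{\Psi(1)-\Psi(t)+\Psi(3t)-\Psi(2t)}{2}\, .
\ee
All three are positive for $0<d<6$. For $d=3$ they equal $1/4$, $\pi^2/8$, and $1$.

These weights are evaluated at $\epsilon=\delta=0$. If the couplings are defined by vertex functions at a nonzero momentum, the coefficients of the flow are smooth in $(\epsilon,\delta)$, and at $\epsilon=\delta=0$ they reduce to the above after a polynomial change of couplings. We call such schemes regular. At the order considered, the only further terms are $O(\epsilon,\delta)$ corrections to the one-loop weights. We will see that these cannot affect the stability of the cycle, and in the LR setting they can be removed altogether (Appendix~\ref{LR}).

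Now take a direction in the space of cubic couplings along which $I_3$ is parallel to $g$, and suppose that $I_2<0$ there. This sign is possible for real couplings because of the continuation in $n$. Define
\be\label{ratios}
U\equiv-I_2>0\, ,\qquad \theta\equiv I_4/I_2^2\, ,\qquad \kappa\equiv I_6/I_2^3\, .
\ee
Then $I_3=-\theta Ug$ and $I_{5,B}=\theta^2U^2g$. Contracting Eq.~\eqref{gflow} with $g$ gives
\be\label{planar}
\frac{\dd\ln U}{\dd\ell}=\epsilon-k_1U+k_2w+P(U,w)\, ,\qquad
\frac{\dd\ln w}{\dd\ell}=\delta-k_3U+k_4w+R(U,w)\, ,
\ee
where
\be
(k_1,k_2,k_3,k_4)=\begin{cases}(2\theta,\,6,\,2,\,2)&\text{LR},\\[2pt] \left(2\theta-\tfrac12,\,5,\,\tfrac53,\,\tfrac43\right)&\text{SR}.\end{cases}
\ee
The two-loop terms $P$ and $R$ are quadratic forms. Their coefficients $P_j$ and $R_j$ in the basis $(U^2,Uw,w^2)$ are
\begin{align}
P&=2\left[-S\,(3\theta,\,-6-6\theta,\,12)+A\,(\kappa,\,-6\theta,\,6)+B\,(3\theta^2,\,-6-12\theta,\,15)\right]-6\gamma_2\, ,\label{P}\\
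R&=2\left[-S\,(3,\,-8,\,4)+A\,(\theta,\,-4,\,2)+B\,(1+2\theta,\,-10,\,3)\right]-4\gamma_2\, ,\label{R}
\end{align}
with $\gamma_2=0$ (LR) or $\gamma_2=(24\theta-11,\,-87,\,26)/432$ (SR). Deviations from the chosen direction are treated in Sec.~\ref{replica}.

\section{Weak-coupling limit cycle}\label{cycle}
At one loop, Eq.~\eqref{planar} is a predator-prey system. The cubic coupling feeds the disorder negatively, while the disorder feeds the cubic coupling positively. For $\frac12\leq\theta<3$, all $k_j$ are positive and so is
\be
\Delta\equiv k_2k_3-k_1k_4=\begin{cases}4(3-\theta)&\text{LR},\\ (27-8\theta)/3&\text{SR}.\end{cases}
\ee
At a one-loop fixed point $(U_\star,w_\star)$, the stability matrix has determinant $\Delta U_\star w_\star>0$ and trace $k_4w_\star-k_1U_\star$. The trace vanishes at $w_\star/U_\star=y_\star\equiv k_1/k_4$, however small $U_\star$ is.

We therefore trade $(\epsilon,\delta)$ for a small parameter $s>0$ and a detuning $\zeta$,
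\be\label{param}
\epsilon=(k_1-k_2y_\star)\,s-\frac{k_2}{k_4}\,\zeta s^2\, ,\qquad \delta=(k_3-k_1)\,s-\zeta s^2\, ,
\ee
and rescale $U=sx$, $w=sy$, $\ell=\tau/s$. In the coordinates $(X,Y)=(\ln x,\ln y)$, and with $\hat x=x-1$ and $\hat y=y-y_\star$, the flow in $\tau$ is $F_0+sF_1+O(s^2)$, where
\be\label{F}
F_0=\left(-k_1\hat x+k_2\hat y,\;-k_3\hat x+k_4\hat y\right),\qquad
F_1=\left(P(x,y)-\frac{k_2}{k_4}\zeta,\;R(x,y)-\zeta\right).
\ee
Terms with $L$ loops enter at order $s^{L-1}$, so the remainder contains all $L\geq3$.

Perturbed Lotka-Volterra flows are classical in bifurcation theory, and are analyzed through an integrating factor~\cite{GH83,Zoladek87}. Let
\be
\rho=x^{-p}y^{-q}\, ,\qquad p=\frac{k_4(k_3-k_1)}{\Delta}\, ,\qquad q=\frac{k_1(k_2-k_4)}{\Delta}\, .
\ee
Direct differentiation with respect to $(X,Y)$ gives
\be\label{div}
\nabla\cdot(\rho F_0)=0\, ,\qquad \nabla\cdot(\rho F_1)=\rho\left[\zeta+D_1x^2+D_2xy+D_3y^2\right],
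\ee
with
\be
D_1=(2-p)P_1-qR_1\, ,\quad D_2=(1-p)P_2+(1-q)R_2\, ,\quad D_3=-pP_3+(2-q)R_3\, .
\ee
By the first identity, $\rho F_0$ is Hamiltonian. The fixed point of $F_0$ is hence a center, surrounded by a family of closed orbits. This is why one loop cannot settle the existence of a limit cycle.

The fate of these orbits follows from the Poincar\'e-Pontryagin theorem~\cite{GH83}. Let $\Omega$ be the interior of one of them. Over one turn, the perturbed flow moves outward by an amount $sM+O(s^2)$, measured by the Hamiltonian, where $M=\int_\Omega\nabla\cdot(\rho F_1)\,\dd X\dd Y$. Each simple zero of $M$ gives a hyperbolic limit cycle for all small enough $s$. That cycle attracts if $M$ decreases outward.

The integral can be reduced to a single function of the orbit. Denote by $\langle\cdots\rangle$ the average over $\Omega$ with weight $\rho$. Since $\rho F_0$ is divergence free and tangent to the boundary, $\langle F_0\cdot\nabla G\rangle=0$ for every smooth $G$. The choices $G=X$ and $G=Y$ give $\langle\hat x\rangle=\langle\hat y\rangle=0$, because $\Delta\neq0$. The choices $G=x-X$ and $G=y-y_\star Y$ give
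\be
\langle\hat x\hat y\rangle=\frac{k_1}{k_2}\,V\, ,\qquad \langle\hat y^2\rangle=\frac{k_1k_3}{k_2k_4}\,V\, ,\qquad V\equiv\langle\hat x^2\rangle\, .
\ee
For an orbit of any size, therefore,
\be\label{M}
M=\left(\zeta-\zH+\Lambda V\right)\int_\Omega\rho\,\dd X\dd Y\, ,
\ee
where
\be\label{Lambda}
\zH=-\left(D_1+D_2y_\star+D_3y_\star^2\right),\qquad
\Lambda=D_1+\frac{k_1}{k_2}D_2+\frac{k_1k_3}{k_2k_4}D_3\, .
\ee
An $O(\epsilon,\delta)$ correction to the one-loop weights adds to the bracket in Eq.~\eqref{div} a term linear in $x$ and $y$. Its average is the same on all orbits, so it shifts $\zH$ and leaves $\Lambda$ unchanged.

Inserting Eqs.~\eqref{P} and~\eqref{R}, we obtain
\begin{align}
\Lambda_{\rm LR}&=-\frac{2}{3-\theta}\left\{\frac{\theta(3-\theta)}{3}\,S+\left[\frac83\theta^2+2\theta-(5-\theta)\kappa\right]A+\theta(3-\theta)(5-3\theta)\,B\right\},\label{LLR}\\
\Lambda_{\rm SR}&=\frac{72(17-3\theta)\kappa+621-2602\,\theta+878\,\theta^2-324\,\theta^3}{27(27-8\theta)}\, .\label{LSR}
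\end{align}
Both are negative under condition~\eqref{criterion}. In Eq.~\eqref{LSR}, the $\kappa$ term is nonpositive, and the cubic polynomial is decreasing and equals $-501$ at $\theta=1/2$. In Eq.~\eqref{LLR}, no term in braces is negative for $\theta\leq5/3$. For $5/3<\theta<3$ we use $(3-\theta)(3\theta-5)\leq4/3$ and the bound $B\leq5A/2$ proved in Appendix~\ref{LR}. The $B$ term is then at least $-10\theta A/3$, which the $A$ term outweighs. The sign is not automatic: percolation has $\theta=2$ and $\kappa=5$, for which $\Lambda_{\rm SR}=+1$ and the cycle repels.

Near the center, $V$ vanishes linearly with the area of $\Omega$. Equation~\eqref{M} with $\Lambda<0$ thus describes a nondegenerate supercritical Hopf bifurcation at $\zeta=\zH+O(s)$. Below it the fixed point is a stable focus. Just above it the focus repels, and there is a unique small limit cycle, which is attractive and hyperbolic. Its size and its period $T$ in $\ell$ are
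\be\label{size}
V=\frac{\zeta-\zH}{|\Lambda|}+O(s)\, ,\qquad T=\frac{2\pi}{s\sqrt{\Delta\,y_\star}}\left[1+O(V)+O(s)\right].
\ee
Higher loops change only the $O(s^2)$ remainder of the rescaled flow, against which this conclusion is stable. The coordinate transformations of Ref.~\cite{CHRSY19} are equally harmless. They are invertible near the origin, where the cycle now lies, and truncating the transformed equations again changes only the remainder.

The cycle shows up directly in the correlation length $\xi$. A uniform $\psi$ is a shift of the mass, so $r$ and $h$ are renormalized by the same factor. To all orders, the running distance from criticality is then
\be
r(\ell)=r\,e^{a\ell/2}\left[w(\ell)/w(0)\right]^{1/2}.
\ee
Stopping the flow at $r(\ell)=1$ yields, as $r\to0^+$,
\be\label{DSI}
\xi\simeq r^{-2/a}\,\Phi(\ln r)\, ,\qquad \Phi\left(\ln r+aT/2\right)=\Phi(\ln r)\, .
\ee
The exponent $2/a$ is that of Ref.~\cite{WH83}. The amplitude is $\Phi\propto w^{-1/a}[1+O(s)]$, with $w$ evaluated along the cycle. At fixed $\zeta>\zH$ the relative oscillation of $w$ remains finite as $s\to0$. The modulation is therefore a feature of the leading singularity, and is not small in the coupling.

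\section{Dependence on replica structure}\label{replica}
We first take the replicon theory. Its field is a symmetric matrix $\phi_{ab}$ with $\phi_{aa}=0$ and $\sum_b\phi_{ab}=0$, and its couplings $\gI$ and $\gII$ multiply $\sum\phi_{ab}^3$ and $\sum\phi_{ab}\phi_{bc}\phi_{ca}$. For the Gardner transition in the Edwards-Monasson ensemble, $n$ is the one-step RSB parameter and can lie anywhere between $0$ and $1$~\cite{UB15,CY17}.

Write $\lambda=\gI/\gII=1+(n-2)z$. At one loop, every term of Eq.~\eqref{gflow} other than $I_3$ is parallel to $g$. In both settings, and for any $w$, we thus have
\be\label{zflow}
\frac{\dd z}{\dd\ell}=\frac{(\gII)^2}{8(2-n)}\,Q(z)\, ,
\ee
where $Q$ is the quartic polynomial in Eq.~\eqref{Q}. For $n=0.894$ it has a simple zero $z_0\approx0.08008$ with $Q'(z_0)<0$. This is the attractive direction identified in Ref.~\cite{UB15}. On it $I_2<0$, and Appendix~\ref{CF} gives
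\be\label{gardner}
\lambda\approx0.911\, ,\qquad\theta\approx2.794\, ,\qquad\kappa\approx-3.8\, .
\ee
Condition~\eqref{criterion} holds with strict inequalities, and hence holds on an open interval of $n$.

It remains to justify the planar reduction, because $I_{5,A}$ is not parallel to $g$. In rescaled variables, the one-loop flow leaves the plane $z=z_0$ invariant, contracts exponentially toward it, and is periodic on it near the center. A disk bounded by one of the closed orbits is therefore normally hyperbolic. By Fenichel's persistence theorem~\cite{Fenichel71}, it deforms for small $s$ into a smooth, attracting, locally invariant surface $z=z_0+O(s)$.

This displacement does not enter $F_1$. In the variables $(U,w,z)$, the one-loop equations for $U$ and $w$ depend on $z$ only through $\theta(z)$. The tetrahedral invariant $I_4$ is symmetric in its four vertices, so that $\dd I_4=4\,I_3\cdot\dd g$, while $\dd I_2=2\,g\cdot\dd g$. Directions with $I_3$ parallel to $g$ are consequently stationary points of $\theta=I_4/I_2^2$. On the invariant surface $\theta(z)=\theta(z_0)+O(s^2)$, and the flow is Eq.~\eqref{F} up to its remainder.

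The replicon theory thus has a limit cycle that attracts in all three directions of the critical surface. From Eq.~\eqref{param}, it lies at $(\epsilon,\delta)\approx(-11.2,-3.59)\,s$ in the LR setting and at $(\epsilon,\delta)\approx(-14.0,-3.42)\,s$ in the SR setting. Both $\epsilon$ and $\delta$ are negative, so the Gaussian fixed point is stable as well. The bare couplings then decide between mean-field criticality and discrete scale invariance. Two coexisting basins above the upper critical dimension were proposed in Ref.~\cite{CHRSY19}, and here they are obtained at weak coupling.

We next take $m$-vector spin glasses at $n=0$. Their couplings are independent centered Gaussian variables, with a variance that is short ranged or decays as $|\mathbf{x}-\mathbf{x}'|^{-d-\sigma}$~\cite{KAS83}, and that is locally modulated by $\psi$. In zero field there is a single cubic coupling~\cite{HLC76}, so Eq.~\eqref{planar} is the whole flow. Appendix~\ref{CF} gives
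\be\label{sg}
\theta=\frac{3m-1}{4m}\, ,\qquad\kappa=\frac{1-9m}{8m^2}\, ,
\ee
which satisfy condition~\eqref{criterion} for all $m\geq1$. The same theory with $m$ replaced by $m-1$ describes the transverse freezing of vector spins in a uniform field~\cite{GT81,MB82}, at which replica symmetry breaks~\cite{CSG82}. The result therefore also covers an RSB transition in a field at $n=0$.

For spin glasses $k_1<k_3$, and the conclusion extends far from the bifurcation. Appendix~\ref{large} shows that every orbit of $F_0$ is then closed and that $V$ is unbounded. Fix any $\zeta>\zH$ and any compact set of positive initial values $(x,y)$. For small enough $s$, every trajectory starting in that set, other than the fixed point, converges to a periodic orbit. By increasing $\zeta$, the relative amplitude of the oscillation can be made as large as desired.

The LR Ising spin glass provides an explicit example. It has $\theta=1/2$ and $\kappa=-1$, so that $p=1/5$, $q=2/5$, and $s=\delta+O(\delta^2)$. Equation~\eqref{Lambda} gives $\zH=(39A+68B-35S)/5$. Since Eq.~\eqref{param} implies $\zeta s^2=-p\epsilon-q\delta$, the cycle appears when $\epsilon$ is lowered through
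\be\label{ising}
\epsilon_{\rm H}=-2\delta-(39A+68B-35S)\,\delta^2+O(\delta^3)\, .
\ee
At threshold its period is $T\simeq2\pi/(\sqrt5\,\delta)$. In $d=3$, this means $\sigma$ slightly below $1$ and $a$ slightly below $2\sigma$.

The replicon theory at $n=0$ behaves differently. Equation~\eqref{zflow} becomes the flow of Ref.~\cite{BR80},
\be
\frac{\dd\lambda}{\dd\ell}=\frac{(\gII)^2}{8}\,\lambda\left(10-24\lambda+16\lambda^2-\lambda^3\right),
\ee
whose right-hand side is positive for $0<\lambda\leq1$. On any closed subinterval of that range, $\lambda$ increases monotonically at weak enough coupling. Neither correlated disorder nor long-range interactions can produce a weak-coupling cycle there.

\section{Conclusion}\label{conclusion}
A supercritical Hopf bifurcation, a stable critical limit cycle, and coexistence with a Gaussian basin can all occur at RSB transitions independently of loop order and renormalization scheme. With power-law-correlated disorder they arise at arbitrarily weak coupling, and the stability of the cycle is fixed by the two replica invariants in Eqs.~\eqref{LLR} and~\eqref{LSR}. With long-range interactions, the resulting discrete scale invariance occurs in integer dimensions, including $d=3$.

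Control comes at a price. The replicon result applies to a narrow interval of $n$, contained in the window of Ref.~\cite{UB15}. The cycles that we construct occupy a strip of width $O(s^2)$ in the $(\epsilon,\delta)$ plane. Their scale factor $e^{T}$ is exponentially large in $1/s$, and the coefficient of $\delta^2$ in Eq.~\eqref{ising} is about $107$ in $d=3$, so the formulas are quantitative only for very small $\delta$. Simulations of one-dimensional spin glasses, in which $\sigma$ and $a$ can be chosen freely, could test whether the cycle survives to shorter periods. For the de Almeida-Thouless transition at $n=0$, the cycle of Ref.~\cite{CHRSY19} remains a strong-coupling question.

\appendix

\section{Combinatorial factors}\label{CF}
Equations~\eqref{gflow} and~\eqref{hflow} follow by assigning $\phi$ or $\psi$ to each internal line. At most one $\psi$ line meets any vertex, and each internal $\psi$ line contributes $w$.

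In the triangle for $g$, either all lines are $\phi$, giving $I_3$, or one of the three is $\psi$, giving $3wg$. In the triangle for $h$, only the line opposite to the external $\psi$ can be $\psi$, giving $I_2+w$. The $S$ terms insert $\Sigma$ into each $\phi$ line of these triangles. The $B$ terms replace each of their vertices by the corresponding one-loop vertex.

The nonplanar vertex joins three outer vertices to two inner ones by six lines. For $g$, there are six ways to place one $\psi$ line, each leaving $I_3$, and six ways to place two, each leaving $g$. For $h$, the two lines that meet the external $\psi$ must be $\phi$. The diagram without internal $\psi$ lines gives $I_4$, the four with one give $I_2$ each, and the two with two give unity. The two-loop terms of $\gamma$ arise in the same way from the bubble. As a check, setting $g=0$ in the SR setting gives $\dd h/\dd\ell=\delta h/2+\frac23h^3+\frac{67}{54}h^5$, in agreement with the $N=0$ limit of Ref.~\cite{FGKT15}.

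For spin glasses, each line carries two strands with distinct replica indices, and each closed strand contributes a factor $m$. A vacuum graph is thus a sum over sets of cycles that cover each edge twice, with different replicas on cycles that share an edge. The two-vertex graph has one such cover, by three cycles. The tetrahedron has one by three cycles and one by four. The graph $K_{3,3}$, which defines $I_6$, has two covers by three hexagons and six by one hexagon and three squares. In every case all cycles are pairwise adjacent. With $N=n(n-1)m^2/2$ and unit coupling,
\be
I_2=2(n-2)m\, ,\qquad I_4/I_2=1+(n-3)m\, ,\qquad I_6/I_2=2+6(n-3)m\, .
\ee
Setting $n=0$ gives Eq.~\eqref{sg}. For $m=1$ and $w=0$, Eq.~\eqref{SR} then yields $\eta=2\gamma=-\epsilon/3+34\epsilon^2/27$, the known two-loop value~\cite{Green85}.

For the replicon theory we use the factors tabulated in Appendix A of Ref.~\cite{CHRSY19}. Superscripts I and II denote components along the two cubic invariants. With $\gII=1$ and $\gI=\lambda=1+(n-2)z$, the one-loop factors reduce to
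\begin{align}
I_2&=\frac{n-1}{4}+(n-3)z+\frac{n^3-9n^2+26n-22}{2(n-1)}\,z^2\, ,\\
I_3^{\rm II}&=\frac{n-3}{8}-\frac34z-\frac{3(n^2-6n+7)}{2(n-1)}\,z^2-z^3\, ,\\
Q\equiv8\left(\lambda I_3^{\rm II}-I_3^{\rm I}\right)&=(n-1)+(n^2-11n+12)z-6(n-4)(2n-3)z^2\nonumber\\
&\quad-4(n^3-9n^2+27n-24)z^3-8(n-2)z^4\, .\label{Q}
\end{align}
At $n=0.894$, one has $Q(0.0800)>0>Q(0.0801)$ and $Q'\approx-0.15$ in between, with $z_0=0.080077$. There $I_2=-0.036812$ and $I_3^{\rm II}=-0.10285$, so $\theta=I_3^{\rm II}/I_2=2.794$.

At the same $n$, and with $J\equiv I_{5,A}^{\rm I}-\lambda I_{5,A}^{\rm II}$, the tabulated two-loop factors give
\begin{align}
I_{5,A}^{\rm II}&=0.2400625-2.36925\,z-7.409766\,z^2-90.03179\,z^3+1356.960\,z^4-71.9218\,z^5\, ,\\
J&=-0.0126151+0.3510550\,z-1.597743\,z^2-26.48575\,z^3+202.4271\,z^4\nonumber\\
&\quad-217.680\,z^5-79.545\,z^6\, .
\end{align}
With primes denoting $z$ derivatives,
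\be
I_6=I_2\,I_{5,A}^{\rm II}+\frac{I_2'\,J}{2(n-2)}\, .
\ee
The symmetry of $K_{3,3}$ among its six vertices requires $I_6'=3I_2'I_{5,A}^{\rm II}+3I_2''J/(n-2)$, which these polynomials satisfy coefficient by coefficient. At $z_0$ they give $I_{5,A}^{\rm II}=0.01216$, $J=-7.63\times10^{-4}$, and $I_6=1.90\times10^{-4}$. Hence $\kappa=-3.8$.

\section{Long-range loop integrals}\label{LR}
Long-range cubic theories have been renormalized before~\cite{TG85}. We derive the three weights here to fix their normalization. With $f(u)\equiv\Gamma(d/2-u)/\Gamma(u)$, the basic integral is
\be\label{bubble}
\int\frac{\dd\mathbf{q}}{(2\pi)^d}\frac{1}{|\mathbf{q}|^{2u}|\mathbf{k}-\mathbf{q}|^{2v}}
=K_d\,\frac{\Gamma(d/2)}{2}\,f(u)f(v)f(d-u-v)\,|\mathbf{k}|^{d-2u-2v}\, .
\ee
At the marginal point all propagators equal $|\mathbf{k}|^{-d/3}$, and we regulate them with the common exponent $\sigma=(d+\epsilon)/3$. An $L$-loop diagram whose simple pole, after subtraction of subdivergences, is $c/\epsilon$ contributes $Lc$ to $\dd g/\dd\ell$. Poles can be computed with one external momentum set to zero, which is infrared safe because $2\sigma<d$.

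In units of $K_d$ and at $|\mathbf{k}|=1$, the triangle is
\be
C_1=\tfrac12\Gamma(d/2)\,f(\sigma)f(\sigma/2)f(d-3\sigma/2)=\frac{1+c_1\epsilon+\cdots}{\epsilon}\, .
\ee
The nested triangle is $C_1C_2$, with
\be
C_2=\tfrac12\Gamma(d/2)\,f(\sigma+\epsilon/2)f(\sigma/2)f(d-3\sigma/2-\epsilon/2)=\frac{1+c_2\epsilon+\cdots}{2\epsilon}\, .
\ee
Subtracting $C_1/\epsilon$ leaves the simple pole $(c_2-c_1)/(2\epsilon)$, so $B=c_2-c_1$. Expanding $\ln(2C_2/C_1)$ to first order in $\epsilon$ gives the value in Eq.~\eqref{LRw}.

The one-loop self-energy has no logarithm for $d<6$. By Eq.~\eqref{bubble} and the symmetry factor $1/2$, it multiplies a $\phi$ propagator by $1-S\Sigma$, where $S=-\frac14\Gamma(d/2)f(d/6)^2f(2d/3)$. Inserted into a triangle it produces the pole $-S\Sigma/(2\epsilon)$, and hence the weight $-S$.

The nonplanar vertex is primitive. In position space the marginal propagator is $c_0|\mathbf{x}|^{-2d/3}$, with $c_0^{-1}=2^{d/3}\pi^{d/2}f(d/3)$. Each inner vertex obeys the star-triangle identity
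\be
\int\dd\mathbf{y}\prod_{j=1}^3|\mathbf{y}-\mathbf{x}_j|^{-2d/3}=\pi^{d/2}f(d/3)^3\prod_{i<j}|\mathbf{x}_i-\mathbf{x}_j|^{-d/3}\, .
\ee
The diagram is thus the one-loop triangle times $c_0^3\pi^df(d/3)^6=K_d\,\Gamma(d/2)f(d/3)^3/2$. Including its symmetry factor $1/2$ gives $A$. At $d=6$, $A$ and $B$ reduce to the SR values $1/2$ and $1/4$.

We next remove the $O(\epsilon,\delta)$ corrections to the one-loop weights. Define the couplings at symmetric external momenta. A triangle whose line exponents sum to $d+e$ is then symmetric in those exponents, so its weight is $1+ce$ to first order, with a common constant $c$. Here $e=\epsilon$ if all lines are $\phi$, and $e=\delta$ if one is $\psi$. Rescaling $g^2$ by $1+c\epsilon$ and $w$ by $1+c\delta$ restores unit weights. At $\epsilon=\delta=0$, these couplings differ from the minimal ones at cubic order by a multiple of the one-loop flow. That shift commutes with the one-loop flow and leaves the two-loop terms unchanged. Equation~\eqref{Lambda} therefore gives $\zH$ in full in the LR setting.

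Finally, we bound $B/A$ for $0<t<1$. The relations $\Psi(u)=\Psi(1+u)-1/u$ and $0<\Psi'(1+u)<1/u$ give
\be
\Psi(1)-\Psi(t)\leq\frac1t\, ,\qquad \Psi(3t)-\Psi(2t)\leq\frac1{6t}+\frac12\leq\frac{2}{3t}\, ,
\ee
so $B\leq5/(6t)$. By the log-convexity of $\Gamma$,
\be
A=\frac{2}{3t}\,\frac{\Gamma(1+3t)\Gamma(1+t)^3}{\Gamma(1+2t)^3}\geq\frac{2}{3t}\,\frac{\Gamma(1+t)^2}{\Gamma(1+2t)}\geq\frac1{3t}\, ,
\ee
where the last ratio of gamma functions decreases to $1/2$ at $t=1$. Hence $B\leq5A/2$.

\section{Large cycles}\label{large}
For $k_1<k_3$, the numbers $p$, $q$, and $p_0\equiv1-p-q=(k_3-k_1)(k_2-k_4)/\Delta$ are all positive. Differentiation shows that $F_0$ conserves
\be
H=\frac{p_0+p\,x+q\,y/y_\star}{x^p\,(y/y_\star)^q}=p_0e^{v_0}+p\,e^{v_1}+q\,e^{v_2}\, ,
\ee
where $e^{v_0}=x^{-p}(y/y_\star)^{-q}\propto\rho$, $e^{v_1}=xe^{v_0}$, and $e^{v_2}=(y/y_\star)e^{v_0}$. These variables obey $p_0v_0+pv_1+qv_2=0$, and $(v_1,v_2)$ are affine coordinates on the $(X,Y)$ plane. The function $H$ is strictly convex and tends to infinity in every direction, so all orbits other than the center are closed.

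Let $\Omega=\{H\leq E\}$ with $E$ large. This region has area $O(\ln^2E)$, and $e^{v_0}\leq E/p_0$ on it, so $\int_\Omega\rho=O(E\ln^2E)$. It also contains the square $\ln E-2\leq v_1,v_2\leq\ln E-1$. On that square $v_0\leq0$, and hence $e^{v_0}x^2=e^{2v_1-v_0}\geq e^{-4}E^2$. It follows that $V=\langle x^2\rangle-1$ grows at least as fast as a constant times $E/\ln^2E$.

For any $\zeta>\zH$, Eq.~\eqref{M} then gives $M<0$ on all large enough orbits. Choose one that encloses the given compact set. For small $s$ the return map moves it inward, which produces a compact trapping region. The only fixed point in that region is the repelling focus. By the Poincar\'e-Bendixson theorem, every other trajectory in it converges to a periodic orbit. As $s\to0$, such orbits approach orbits of $F_0$ with $V=(\zeta-\zH)/|\Lambda|$. We claim uniqueness of the cycle only near the bifurcation.

\begin{thebibliography}{99}
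\bibitem{Wilson71} K.~G. Wilson, Phys. Rev. D \textbf{3}, 1818 (1971).
\bibitem{Sornette98} D.~Sornette, Phys. Rep. \textbf{297}, 239 (1998).
\bibitem{Parisi79} G.~Parisi, Phys. Rev. Lett. \textbf{43}, 1754 (1979).
\bibitem{AT78} J.~R.~L. de Almeida and D.~J. Thouless, J. Phys. A \textbf{11}, 983 (1978).
\bibitem{Gardner85} E.~Gardner, Nucl. Phys. B \textbf{257}, 747 (1985).
\bibitem{BR80} A.~J. Bray and S.~A. Roberts, J. Phys. C \textbf{13}, 5405 (1980).
\bibitem{UB15} P.~Urbani and G.~Biroli, Phys. Rev. B \textbf{91}, 100202(R) (2015), arXiv:1410.4523.
\bibitem{CY17} P.~Charbonneau and S.~Yaida, Phys. Rev. Lett. \textbf{118}, 215701 (2017), arXiv:1607.04217.
\bibitem{CHRSY19} P.~Charbonneau, Y.~Hu, A.~Raju, J.~P. Sethna, and S.~Yaida, Phys. Rev. E \textbf{99}, 022132 (2019), arXiv:1808.02767.
\bibitem{HR20} J.~H\"oller and N.~Read, Phys. Rev. E \textbf{101}, 042114 (2020), arXiv:1909.03284.
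\bibitem{APPR25} M.~C. Angelini, S.~Palazzi, G.~Parisi, and T.~Rizzo, arXiv:2502.21089.
\bibitem{APPR26} M.~C. Angelini, S.~Palazzi, G.~Parisi, and T.~Rizzo, arXiv:2602.03488.
\bibitem{WH83} A.~Weinrib and B.~I. Halperin, Phys. Rev. B \textbf{27}, 413 (1983).
\bibitem{Weinrib84} A.~Weinrib, Phys. Rev. B \textbf{29}, 387 (1984).
\bibitem{YM21} H.~Yerzhakov and J.~Maciejko, Nucl. Phys. B \textbf{962}, 115241 (2021), arXiv:2008.13663.
\bibitem{JKP21} C.~B. Jepsen, I.~R. Klebanov, and F.~K. Popov, Phys. Rev. D \textbf{103}, 046015 (2021), arXiv:2010.15133.
\bibitem{GH83} J.~Guckenheimer and P.~Holmes, \textit{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, New York, 1983), Chaps.~4 and~7.
\bibitem{Zoladek87} H.~\.Zo{\l}\c{a}dek, J. Differ. Equations \textbf{67}, 1 (1987).
\bibitem{Fenichel71} N.~Fenichel, Indiana Univ. Math. J. \textbf{21}, 193 (1971).
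\bibitem{KAS83} G.~Kotliar, P.~W. Anderson, and D.~L. Stein, Phys. Rev. B \textbf{27}, 602 (1983).
\bibitem{HLC76} A.~B. Harris, T.~C. Lubensky, and J.-H. Chen, Phys. Rev. Lett. \textbf{36}, 415 (1976).
\bibitem{GT81} M.~Gabay and G.~Toulouse, Phys. Rev. Lett. \textbf{47}, 201 (1981).
\bibitem{MB82} M.~A. Moore and A.~J. Bray, J. Phys. C \textbf{15}, L301 (1982).
\bibitem{CSG82} D.~M. Cragg, D.~Sherrington, and M.~Gabay, Phys. Rev. Lett. \textbf{49}, 158 (1982).
\bibitem{FGKT15} L.~Fei, S.~Giombi, I.~R. Klebanov, and G.~Tarnopolsky, Phys. Rev. D \textbf{91}, 045011 (2015).
\bibitem{Green85} J.~E. Green, J. Phys. A \textbf{18}, L43 (1985).
\bibitem{TG85} W.~K. Theumann and M.~A. Gusm\~ao, Phys. Rev. B \textbf{31}, 379 (1985).
\end{thebibliography}

\end{document}
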